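\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\gf}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ones}{\mathbf{1}}
\newcommand{\evec}{\mathbf{e}}
\newcommand{\oV}{\overline{V}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{question}{Question}

\begin{document}

\title{Matchings and the $\Gamma$-rank of Gold Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $\Gamma$-rank of an almost perfect nonlinear function is the $2$-rank of the design formed by the translates of its graph. We determine the $\Gamma$-rank of the function $t^3$ on $\gf_{2^n}$ for every $n\ge3$, and with it the exact dimension of the storage codes on the coset graphs of double-error-correcting BCH codes. We also prove that no Gold function $t^{2^k+1}$ has smaller $\Gamma$-rank, and that equality holds precisely when $k\equiv\pm1$ or $2k\equiv\pm1\pmod n$. The proof turns the incidence matrix into multiplication by the matching polynomial of a cycle. All blocks of this operator but one are handled by counting, and the last is lifted to a ring of Laurent polynomials.
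\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The \emph{$p$-rank} of an incidence structure is the rank of its incidence matrix in characteristic $p$. It is the dimension of the associated code, and it often separates structures whose parameters and spectra agree. Formulas are known for a number of classical geometries, such as Hamada's formula for projective spaces \cite{Hamada} and the formula of Sastry and Sin for symplectic quadrangles of even order \cite{SS}.

\emph{Almost perfect nonlinear} (APN) functions are the maps $\gf_{2^n}\to\gf_{2^n}$ that best resist differential cryptanalysis \cite{Nyberg}. The basic examples are the Gold functions $t^{2^k+1}$, beginning with the cube. The translates of the graph of an APN function form a design, whose $2$-rank is called the \emph{$\Gamma$-rank} of the function. This number is a standard invariant for proving that APN functions are inequivalent \cite{EKP,EP}. It is obtained in practice by elimination on a matrix of order $4^n$, which is possible only for small $n$.

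For the cube, the same matrix occurs in distributed storage. Barg and Z\'emor \cite{BZ} studied storage codes on triangle-free coset graphs, and found by computer that those of double-error-correcting BCH codes have high rate. The codimension of such a storage code is the $\Gamma$-rank of the cube. Deng, Huang, Weng and Xiang \cite{DHWX} proved that the rate tends to $1$.

The closest earlier work is the recent paper of Zabokritskiy \cite{Zab}. The entries of the matrix are the values of a polynomial, and he shows that the coefficient matrix of this polynomial has rank $2^nF_{n+2}$, where $F_n$ is the Fibonacci number. Evaluation over $\gf_{2^n}$ identifies distinct monomials, and for the $\Gamma$-rank itself his paper gives estimates. To our knowledge its exact value has remained open.

We show that the $\Gamma$-rank of the cube is
\[(2^n+1)L_n-2^n-2(-1)^n-\nu_n,\]
where $L_n$ is the Lucas number and $\nu_n$ is an explicit signed sum of necklace numbers. We also show that this is the least $\Gamma$-rank of a Gold function, and we find all Gold functions that attain it.

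Section~\ref{sec:apn} contains the definitions. Section~\ref{sec:main} states the result, Theorem~\ref{thm:main}, with a table of values and some consequences. In Section~\ref{sec:matching} we choose coordinates on the group algebra in which the graph of the cube becomes, up to one monomial, the matching polynomial of an $n$-cycle. This polynomial is homogeneous for a $\zz^n$-grading, so the matrix splits into blocks.

Section~\ref{sec:cut} finds the ranks of all blocks but one. In Section~\ref{sec:central} we lift the remaining block to a polynomial ring, where it is a factor of a scalar matrix and has a simple Smith normal form. The technique of finding a corank in characteristic $p$ from such a lift is used by Iga, Klivans, Kostiuk and Yuen \cite[Section~6]{IKKY} for Laplacians of Adinkras. The proof is completed in Section~\ref{sec:proof}.

\section{APN Functions and Their Designs}
\label{sec:apn}

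Throughout, $n\ge3$, $q=2^n$, $\gf=\gf_q$, and $G$ is the additive group $\gf\times\gf$. The Fibonacci and Lucas numbers are indexed so that $F_{-1}=1$, $F_0=0$, $F_1=1$ and $L_1=1$, $L_2=3$. Recall that $L_n$ counts the binary words indexed by $\zz/n$ with no two adjacent ones.

\begin{definition}
A function $f\colon\gf\to\gf$ is \emph{APN} if the equation $f(t+a)+f(t)=b$ has at most two solutions for all $a\neq0$ and all $b$. The \emph{Gold functions} are the APN functions $f_k(t)=t^{2^k+1}$ with $0<k<n$ and $\gcd(k,n)=1$.
\end{definition}

\begin{definition}
The \emph{$\Gamma$-rank} $\Gamma(f)$ is the rank over $\gf_2$ of the matrix indexed by $G\times G$ whose $(g,g')$ entry is $1$ if $g+g'$ lies on the graph of $f$, and $0$ otherwise.
\end{definition}

For an element $S$ of a finite-dimensional commutative algebra, let $\rk S$ be the rank of multiplication by $S$, that is, the dimension of the ideal $(S)$. Rank does not change under field extension, so
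\[\Gamma(f)=\rk S_f,\qquad\text{where } S_f=\sum_{t\in\gf}[(t,f(t))]\in\gf[G].\]

\begin{example}
\label{ex:bch}
The Cayley graph of $G$ with connection set $\{(t,t^3):t\ne0\}$ is the coset graph of the double-error-correcting BCH code of length $q-1$. If $A$ is its adjacency matrix, then the storage code of \cite{BZ} on this graph is the kernel of $I+A$ over $\gf_2$. It has length $4^n$ and dimension $4^n-\Gamma(f_1)$.
\end{example}

\begin{example}
\label{ex:negk}
We have $f_{n-k}(t)^{2^k}=f_k(t)$. An automorphism of $G$ therefore carries the graph of $f_{n-k}$ to that of $f_k$, and $\Gamma(f_{n-k})=\Gamma(f_k)$.
\end{example}

\section{The $\Gamma$-rank of Gold Functions}
\label{sec:main}

Let $\varphi$ be Euler's function. Define $\nu_0=0$ and, for $r\ge1$,
\begin{equation}
\nu_r+\nu_{r-1}=\frac1r\sum_{j\mid r}\varphi(r/j)L_j+
\begin{cases}\nu_{(r-1)/2},&r\text{ odd},\\0,&r\text{ even}.\end{cases}
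\label{eqn:nu}
\end{equation}
Put
\[\Gamma_n=(2^n+1)L_n-2^n-2(-1)^n-\nu_n.\]

\begin{theorem}
\label{thm:main}
Every Gold function $f_k$ on $\gf_{2^n}$ satisfies $\Gamma(f_k)\ge\Gamma_n$. Equality holds if and only if $k\equiv\pm1$ or $2k\equiv\pm1\pmod n$. In particular, the $\Gamma$-rank of $t^3$ is $\Gamma_n$.
\end{theorem}

\subsection{Table of small values}

\begin{center}
\begin{tabular}{c|cccccccccc}
$n$&3&4&5&6&7&8&9&10&11&12\\\hline
$L_n$&4&7&11&18&29&47&76&123&199&322\\
$\nu_n$&2&1&3&2&5&3&8&7&15&16\\
$\Gamma_n$&28&100&330&1102&3610&11818&38470&125042&405690&1315120
\end{tabular}
\end{center}

\medskip
For $5\le n\le8$ these are the values found by computer in \cite{EP}. Our proof uses no machine computation.

\subsection{Consequences}

Write $\gamma=(1+\sqrt5)/2$.

\begin{corollary}
The storage code of Example~\ref{ex:bch} has dimension $4^n-\Gamma_n$ and rate $1-(1+o(1))(\gamma/2)^n$. The critical group of the coset graph has exactly $4^n-\Gamma_n-1$ even invariant factors.
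\end{corollary}

\begin{proof}
Proposition~\ref{prop:central} below shows that $0\le\nu_n\le L_n$, so $\Gamma_n\sim(2\gamma)^n$. The graph is connected, and its Laplacian $(q-1)I-A$ is congruent to $I+A$ modulo $2$.
\end{proof}

For fixed dimensions, the ranks in \cite{Hamada,SS} are linear recurrent sequences in the degree of the field. The $\Gamma$-rank behaves differently.

\begin{corollary}
The sequence $\Gamma_n$ satisfies no linear recurrence with constant coefficients.
\end{corollary}

\begin{proof}
The right side of (\ref{eqn:nu}) is $\gamma^r/r+O(\gamma^{r/2})$. Taking an alternating sum gives $\nu_n\sim\gamma^{n-1}/n$. Hence $\sum\nu_nx^n$ grows logarithmically as $x$ increases to $1/\gamma$, and is not a rational function. The generating function of $\Gamma_n+\nu_n$ is rational.
\end{proof}

\section{The Matching Polynomial}
\label{sec:matching}

Fix a Gold function $f_k$, and let $m$ be the inverse of $k$ modulo $n$, with $0<m<n$. For $t\in\gf$ and $j\in\zz/n$, write $t_j=t^{2^{kj}}$. These are the $n$ conjugates of $t$, and
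\begin{equation}
t_j^2=t_{j+m},\qquad f_k(t)_j=t_jt_{j+1}.
\label{eqn:conj}
\end{equation}

\subsection{Coordinates on the group algebra}

Let
\[\cA=\gf[X_j,U_j:j\in\zz/n]/(X_j^2,U_j^2),\]
with maximal ideal $\mm$. Every element of $\mm$ has square zero. That $\gf[G]\cong\cA$ is classical. We need some freedom in the choice of isomorphism.

\begin{lemma}
\label{lem:iso}
Let $\lambda_j\colon G\to\gf$, for $j\in\zz/n$, be any additive maps. Then
\[(x,u)\longmapsto\prod_{j}(1+x_jX_j)(1+u_jU_j)\bigl(1+\lambda_j(x,u)X_jU_j\bigr)\]
extends to an isomorphism of algebras $\gf[G]\to\cA$.
\end{lemma}

\begin{proof}
Each factor is a homomorphism from $G$ to the units of $\cA$, so we obtain a map of algebras. Modulo $\mm^2$, the image of $(x,u)$ is $1+\sum_j(x_jX_j+u_jU_j)$. The $2n$ functions $x_j,u_j$ on $G$ are linearly independent, so the image of the algebra map contains elements spanning $\mm/\mm^2$. The map is therefore onto, and both algebras have dimension $4^n$.
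\end{proof}

Grade $\cA$ by $\deg X_j=\evec_j$ and $\deg U_j=\evec_j+\evec_{j+1}$, where the $\evec_j$ are the standard basis of $\zz^{\zz/n}$. The \emph{total degree} is the sum of the coordinates of the degree. We regard $X_j$ as vertex $j$ of an $n$-cycle, and $U_j$ as the edge from $j$ to $j+1$.

\begin{definition}
The \emph{matching polynomial} $Z\in\cA$ is the sum of all monomials of degree $\ones=(1,\ldots,1)$.
\end{definition}

Each term of $Z$ is the product of the edges of a matching and the vertices that it misses.

\begin{example}
For $n=3$ we have $Z=X_0X_1X_2+U_0X_2+U_1X_0+U_2X_1$.
\end{example}

For a vector $d$ of nonnegative integers, put $t^d=\prod_jt_j^{d_j}$. Then
\begin{equation}
\sum_{t\in\gf}t^d=
\begin{cases}
1,&\text{if $d\ne0$ and $q-1$ divides }\sum_jd_j2^{(kj\bmod n)},\\
0,&\text{otherwise.}
\end{cases}
\label{eqn:powersum}
\end{equation}

\subsection{Lowest terms}

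\begin{proposition}
\label{prop:lower}
We have $\Gamma(f_k)\ge\rk Z$. The inequality is strict if $3\le m\le n-3$.
\end{proposition}

\begin{proof}
Use Lemma~\ref{lem:iso} with all $\lambda_j=0$. By (\ref{eqn:conj}), the image $S$ of $S_{f_k}$ is the sum of all monomials whose degree $d$ satisfies $\sum_tt^d=1$.

If $d_j\ge2$, then replacing $d$ by $d-2\evec_j+\evec_{j+m}$ preserves the function $t^d$ and lowers the total degree by one. Starting from $d\ne0$, this process ends at a nonzero vector of zeros and ones. By (\ref{eqn:powersum}), we have $\sum_tt^d=1$ exactly when it ends at $\ones$. Consequently
\[S=Z+W+(\text{terms of total degree at least }n+2),\qquad W=\sum_jW_j,\]
where $W_j$ is the sum of all monomials of degree $\ones+2\evec_j-\evec_{j+m}$.

The ideal $(S)$ has the same dimension as the space $J$ spanned by the lowest homogeneous parts, for total degree, of its elements. Since $J\supseteq(Z)$, the inequality follows.

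Suppose that $3\le m\le n-3$, and put
\[v=U_{-2}X_{-1}X_1U_1,\qquad w=U_{m-1}X_mU_m.\]
Every term of $Z$ contains one of the three variables of $w$, so $wZ=0$. A term of $Z$ coprime to $v$ would have to cover the vertices $-1$ and $1$ by $U_{-1}$ and $U_0$. These edges meet, so $vZ=0$.

The monomial
\[U_{-1}X_0U_0\prod_{j\ne-1,0,1,m}X_j\]
occurs in $W_0$. This monomial, $v$ and $w$ are pairwise coprime, so $W_0vw\ne0$. The $W_j$ have distinct degrees, and thus $Wvw\ne0$. It follows that $Wv$ is the lowest part of $Sv$, and that $Wv\notin(Z)$. Hence $J\ne(Z)$.
\end{proof}

\subsection{A normal form}

For the remaining values of $m$, another isomorphism removes almost all of the higher terms. Put $\Pi=\prod_jU_j$.

\begin{proposition}
\label{prop:normal}
If $m=1$ or $m=2$, then $\Gamma(f_k)=\rk(Z+\Pi)$.
\end{proposition}

\begin{proof}
At a point $(x,u)=(t,f_k(t))$ of the graph, (\ref{eqn:conj}) gives
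\[x_ju_j=t_{j+m}t_{j+1}=\begin{cases}x_{j+2},&m=1,\\u_{j+1},&m=2.\end{cases}\]
The expression on the right is an additive function on $G$, and we take it as $\lambda_j$ in Lemma~\ref{lem:iso}. The terms in $X_jU_j$ then cancel on the graph, so $S_{f_k}$ is sent to
\[\sum_{t\in\gf}\prod_j(1+t_jX_j+t_jt_{j+1}U_j).\]
This is the sum of the monomials that are divisible by no $X_jU_j$ and whose degree $d$ satisfies $\sum_tt^d=1$.

Such a monomial has $d_j\le2$ for all $j$, so the integer in (\ref{eqn:powersum}) is $q-1$ or $2(q-1)$. In the first case, comparing binary digits from the lowest upward gives $d=\ones$, and all monomials of this degree occur. In the second case every $d_j$ equals $2$. Then every $U_{j-1}$ divides the monomial, which must be $\Pi$.
\end{proof}

\section{Blocks with a Cut Vertex}
\label{sec:cut}

Multiplication by $Z$ is the direct sum of its \emph{blocks} $Z_d\colon\cA_d\to\cA_{d+\ones}$. No monomial has degree greater than $3$ at a vertex, so only the blocks with $d\in\{0,1,2\}^n$ can be nonzero. In this section we prove the following.

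\begin{proposition}
\label{prop:cut}
We have
\[\sum_{d\ne\ones}\rk Z_d=2^nL_n-2^n-2(-1)^n.\]
Moreover, $Z_d$ is injective whenever $d\in\{0,1\}^n$ and $d\ne\ones$.
\end{proposition}

\subsection{Words and segments}

A monomial of given degree is determined by the edges that it contains. We can therefore index the columns of $Z_d$ by binary words $\alpha$ on the edges of the cycle, and the rows by binary words $\beta$. The conditions on the two letters at vertex $j$ are:
\begin{center}
\begin{tabular}{c|c|c}
$d_j$&column $\alpha$&row $\beta$\\\hline
0&$00$&not $11$\\
1&not $11$&not $00$\\
2&not $00$&$11$
\end{tabular}
\end{center}
An entry is $1$ when the column monomial divides the row monomial, and $0$ otherwise. Comparing the exponents of $U_j$ and $X_j$ gives the rule
\begin{equation}
\text{the $(\beta,\alpha)$ entry is $1$}\iff\text{$\beta-\alpha$ is a binary word with no adjacent ones,}
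\label{eqn:rule}
\end{equation}
where the subtraction is over $\zz$.

Suppose that $d\ne\ones$. A vertex with $d_j\ne1$ is a \emph{cut vertex} of \emph{type} $d_j$. The cut vertices divide the cycle into paths, which we call \emph{segments}. If there is only one cut vertex, there is one segment, and both of its ends lie at that vertex.

\begin{definition}
For $\ell\ge1$ and $i,j\in\{0,2\}$, the matrix $P^{ij}_\ell$ of a segment with $\ell$ edges, left end of type $i$ and right end of type $j$ is defined as follows.
\begin{itemize}
\item Its columns are the words of length $\ell$ that avoid $11$ and have the letter $0$ at each end of type $0$.
\item Its rows are the words of length $\ell$ that avoid $00$ and have the letter $1$ at each end of type $2$.
\item Its entries are given by (\ref{eqn:rule}).
\end{itemize}
A row is \emph{marked} at an end of type $0$ if it has the letter $1$ there. A column is \emph{marked} at an end of type $2$ if it has the letter $0$ there. We also put $P^{02}_0=P^{20}_0=(1)$.
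\end{definition}

At a cut vertex, the conditions in the table already prevent $\beta-\alpha$ from having adjacent ones. So $Z_d$ is obtained from the tensor product of the matrices of the segments by deleting every row and every column that is marked on both sides of some cut vertex.

\begin{lemma}
\label{lem:invertible}
For $\ell\ge0$, the matrices $P^{02}_\ell$ and $P^{20}_\ell$ are invertible of order $F_{\ell+1}$.
\end{lemma}

\begin{proof}
By reflection it suffices to treat $P^{02}_\ell$. This matrix is $(1)$ for $\ell\le1$ and $\left[\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right]$ for $\ell=2$. For $\ell\ge3$, sort the rows and columns by their first letters:
\[\begin{array}{c|ccc}
&01\cdots&001\cdots&000\cdots\\\hline
11\cdots&P^{02}_{\ell-2}&0&0\\
011\cdots&*&P^{02}_{\ell-3}&0\\
010\cdots\text{ or }101\cdots&*&*&P^{02}_{\ell-2}
\end{array}\]
The three diagonal blocks are identified by erasing the first two, three and two letters, respectively. Since $2F_{\ell-1}+F_{\ell-2}=F_{\ell+1}$, the lemma follows by induction.
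\end{proof}

\subsection{Decomposing a segment}

View the matrix of a segment as a map $P\colon C\to R$. The rows marked at a given end span a subspace of $R$. The coordinate functions of the columns marked at a given end span a subspace of $C^*$. We call these the \emph{marked subspaces}.

Deleting rows from the tensor product amounts to taking a quotient. At each cut vertex of type $0$ we divide by the tensor product of the two marked subspaces there with all other factors. If there is just one segment, we divide by the intersection of its two marked subspaces. Deleting columns has the same description for the transpose. We may therefore use any bases in which the marked subspaces are coordinate subspaces, and mark the new rows and columns accordingly.

\begin{lemma}
\label{lem:pieces}
In suitable such bases, $P^{ij}_\ell$ is a direct sum of zero rows, zero columns, and pieces of the following three kinds.
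\begin{itemize}
\item Kind $0$: the matrix $(1)$, with no marks.
\item Kind $1$: the matrix $\left[\begin{smallmatrix}1\\1\end{smallmatrix}\right]$, with one row marked only at the left end and the other only at the right end; or the transpose of this.
\item Kind $2$: the matrix $(1)$, with its row marked at one end and its column at the other.
\end{itemize}
The numbers of pieces of kinds $0,1,2$ are $F_{\ell-2},F_{\ell-1},0$ if $i=j$, and $F_{\ell-1},0,F_\ell$ if $i\ne j$. If $i=j=0$, there are no zero columns and each piece has one column.
\end{lemma}

\begin{proof}
First let $P=P^{02}_\ell$, which is invertible. Let $C^\circ$ be the span of the unmarked columns, and $R'$ the span of the marked rows. For $\ell\ge2$, the unmarked rows and columns all begin with $0$ and end with $1$. Erasing these two letters identifies the submatrix that they form with $P^{20}_{\ell-2}$. For $\ell=1$ there are no unmarked rows or columns. In either case $\dim C^\circ=F_{\ell-1}$ and $R=PC^\circ\oplus R'$. A basis of $C^\circ$ and its image give the pieces of kind $0$. A basis of $P^{-1}R'$ and its image give $F_\ell$ pieces of kind $2$. The case $P^{20}_\ell$ follows by reflection.

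Next let $P=P^{00}_\ell$, and let $R',R''$ be the marked subspaces at the left and right ends. Erasing the first letter identifies the submatrix of rows beginning with $0$ with $P^{20}_{\ell-1}$. With the symmetric statement at the right end, this gives $\dim C=F_\ell$, shows that $P$ is injective, and yields
\[R=PC\oplus R'=PC\oplus R''.\]
There are $F_{\ell-2}$ rows unmarked at both ends. Hence $C_1=P^{-1}(R'+R'')$ has codimension $F_{\ell-2}$ and dimension $F_{\ell-1}$.

Choose a basis $(c_s)$ of $C_1$ and write $Pc_s=r'_s+r''_s$, with $r'_s\in R'$ and $r''_s\in R''$. Since $R'+R''=PC_1\oplus R''$, the $r'_s$ form a basis of $R'$ modulo $R'\cap R''$. In the same way the $r''_s$ form a basis of $R''$ modulo $R'\cap R''$. These give the pieces of kind $1$. A basis of a complement of $C_1$ and its image give the pieces of kind $0$, and a basis of $R'\cap R''$ gives zero rows.

Finally, complementing all words identifies $P^{22}_\ell$, with its marks, with the transpose of $P^{00}_\ell$.
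\end{proof}

\subsection{Counting}

Choose a piece on each segment. Call the choice \emph{admissible} if, going around the cycle, every piece of kind $2$ is followed by a possibly empty run of pieces of kind $1$ and then by a piece of kind $0$.

\begin{lemma}
\label{lem:admissible}
For $d\in\{0,1,2\}^n$ with $d\ne\ones$, the rank of $Z_d$ is the number of admissible choices.
\end{lemma}

\begin{proof}
The tensor product of the chosen pieces is a matrix of ones. After the deletions it has rank $1$ if a row and a column survive, and rank $0$ otherwise. Let each piece of kind $2$ claim both ends of its segment. A row and a column survive exactly when each piece of kind $1$ can claim one of its ends so that no cut vertex is claimed twice.

Suppose that a piece of kind $2$ is followed by $r$ pieces of kind $1$ and then by a piece of kind $2$. If $r=0$, a vertex is claimed twice. If $r>0$, only $r-1$ vertices are available to the $r$ pieces. So admissibility is necessary. Conversely, given an admissible choice, let the pieces of kind $1$ in a run that follows a piece of kind $2$ claim their right ends, and let all other pieces of kind $1$ claim their left ends. No vertex is then claimed twice.
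\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cut}]
If $d\in\{0,1\}^n$, then all ends have type $0$. Every choice is admissible, and the number of choices is the number of columns. So $Z_d$ is injective.

For the sum, call a segment \emph{mixed} if its ends have different types. A division of the cycle into segments, some of them declared mixed, comes from two vectors $d$ if the number of mixed segments is even, and from none otherwise. We therefore give each mixed segment a weight $\epsilon$ and sum over $\epsilon=\pm1$. Put $D=1-x-x^2$. By Lemma~\ref{lem:pieces}, the generating functions by length for the three kinds are
\[g_0=\frac{x-x^2+\epsilon x^2}{D},\qquad g_1=\frac{x^2}{D},\qquad g_2=\frac{\epsilon x}{D}.\]

Record at each cut vertex whether the last piece not of kind $1$ had kind $0$ or kind $2$. The transfer matrix is
\[T=\begin{bmatrix}g_0+g_1&g_2\\g_0&g_1\end{bmatrix}.\]
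An inadmissible choice gives no closed walk. An admissible choice gives one, unless all its pieces have kind $1$, in which case it gives two.

List the segments starting from the one that contains edge $0$, and record the position of that edge in it. This shows that closed walks on the labelled cycle are counted by
\[\sum_{r\ge1}\tr\bigl(xT'\,T^{r-1}\bigr)=-x\frac{d}{dx}\log\det(I-T).\]
Subtracting the choices counted twice, we find that admissible choices are counted by $-x\frac{d}{dx}\log\Delta_\epsilon$, where $\Delta_\epsilon=\det(I-T)/(1-g_1)$. Direct calculation gives
\[1-g_1=\frac{(1-2x)(1+x)}{D},\qquad
\det(I-T)=\begin{cases}(1-2x-4x^2)/D,&\epsilon=1,\\(1-2x)/D,&\epsilon=-1.\end{cases}\]
Thus
\[\Delta_1\Delta_{-1}=\frac{1-2x-4x^2}{(1-2x)(1+x)^2}.\]
The reciprocal roots of the numerator are $1\pm\sqrt5$. So the coefficient of $x^n$ in $-x\frac{d}{dx}\log(\Delta_1\Delta_{-1})$ is $2^nL_n-2^n-2(-1)^n$.
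\end{proof}

\begin{example}
For $n=3$, the blocks with one, two and three cut vertices contribute $12$, $12$ and $2$. The total is $26=8\cdot4-8+2$.
\end{example}

\section{The Central Block}
\label{sec:central}

The block $Z_\ones$ has no cut vertex. Its columns are the cyclic words that avoid $11$, and its rows are those that avoid $00$, so it is square of order $L_n$. This section proves the following.

\begin{proposition}
\label{prop:central}
The corank of $Z_\ones$ is $\nu_n$.
\end{proposition}

\subsection{Tilings}

A row word is the same thing as a tiling of $\zz/n$ by the tiles $a=1$ and $b=10$. Let $R=\cA_{2\cdot\ones}$ be the space with these tilings as a basis. Grade the free algebra $\gf\langle a,b\rangle$ by length, so that $|a|=1$ and $|b|=2$. For an element $w$ of length $n$, let $[w]_i\in R$ be the result of laying $w$ around the cycle from position $i$.

Put $y=b+a^2$. The tilings by $a$ and $y$ form a second basis of $R$, related to the first by a unitriangular matrix. Let $R_h$ be the span of those with $h$ tiles $y$, where $0\le h\le n/2$. For $r\ge2$ put
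\[\iota_r=\sum_{i+j=r-2}a^iya^j.\]
Let $I_h\subseteq R_h$ be the span of all $[\iota_{r_1}\cdots\iota_{r_h}]_i$ with $r_1+\cdots+r_h=n$. In particular $I_0=0$.

\begin{lemma}
\label{lem:tilings}
The columns of $Z_\ones$ indexed by the words $\alpha\ne0$ span $\bigoplus_hI_h$. The column $\alpha=0$ is zero if $n$ is odd, and is $[b^{n/2}]_0+[b^{n/2}]_1$ if $n$ is even.
\end{lemma}

\begin{proof}
By (\ref{eqn:rule}), the $(\beta,\alpha)$ entry is $1$ exactly when $\beta$ equals $1$ wherever $\alpha$ does, and $\beta$ alternates along each run of zeros of $\alpha$. This gives the second statement.

A word $\alpha\ne0$ is a cyclic concatenation of words $10^{r-1}$ with $r\ge2$. On each of them there are two choices for $\beta$, whose sum is
\[\rho_r=\begin{cases}b^{j+1}+ab^ja,&r=2j+2,\\ab^j+b^ja,&r=2j+1.\end{cases}\]
So the columns in question are the elements $[\rho_{r_1}\cdots\rho_{r_h}]_i$. In the completed free algebra,
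\[1+\sum_{r\ge2}\rho_r=(1+a)(1+b)^{-1}(1+a),\qquad
1+\sum_{r\ge2}\iota_r=(1+a)^{-1}(1+b)(1+a)^{-1},\]
where the second identity uses $1+b=(1+a)^2+y$. These series are inverse to each other. Hence the $\rho_r$ and the $\iota_r$ generate the same graded subalgebra, and the first statement follows.
\end{proof}

\subsection{Lifting to Laurent polynomials}

For $N\ge1$, let $C_N$ be the cyclic group of order $N$ with generator $z$. Put
\[V_N=\gf[C_N],\qquad s=1+z+\cdots+z^{N-1},\qquad\oV_N=V_N/\gf s.\]
For a $C_N$-module $Y$, write $Y_{C_N}=Y/(z-1)Y$ for the coinvariants. Define
\[c(N,h)=\dim\bigl(\Lambda^h\oV_N\bigr)_{C_N}.\]
This number is zero unless $0\le h<N$.

The next proof encodes particles on a circle by wedge products, as is usual for lattice paths on a cylinder and in the quantum cohomology of Grassmannians; compare \cite{Postnikov}.

\begin{lemma}
\label{lem:lift}
We have $\dim R_h/I_h=c(n-h,h)$, and rotation of the cycle acts trivially on $R_h/I_h$.
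\end{lemma}

\begin{proof}
This is clear for $h=0$, so let $h\ge1$ and $N=n-h$. The ring $V=\gf[z^{\pm1}]$ is free of rank $N$ over $\cO=\gf[\tau^{\pm1}]$, where $\tau=z^N$. Put $\hat R=\Lambda^h_\cO V$, and consider the elements
\[z^{p_1}\wedge\cdots\wedge z^{p_h},\qquad p_1<\cdots<p_h<p_1+N.\]
Multiplication by $\tau$ replaces $(p_1,\ldots,p_h)$ by $(p_2,\ldots,p_h,p_1+N)$. Each orbit of this operation is infinite and contains exactly one tuple with all entries in $[0,N)$. So these elements form a basis of $\hat R$ over $\gf$.

Let $\pi\colon\hat R\to R_h$ send such an element to the tiling whose tiles $y$ begin at the positions $p_j+j$ modulo $n$. Let $\Theta=\Lambda^h(z)$, which adds $1$ to every $p_j$ and induces rotation on $R_h$. The map $\tau\Theta$ changes the list of positions to $(p_2+2,\ldots,p_h+h,p_1+1+n)$. Hence the tilings correspond to the orbits of $\tau\Theta$ on the basis, and $\pi$ induces an isomorphism
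\begin{equation}
\hat R/(\tau\Theta-1)\hat R\cong R_h.
\label{eqn:descend}
\end{equation}

Take a generator of $I_h$ whose $h$ factors begin at the positions $p_j+j$, and put $p_{h+1}=p_1+N$. The tile $y$ of the $j$th factor begins at a position $p+j$ with $p_j\le p<p_{j+1}$. So the generator is the image under $\pi$ of
\[\bigwedge_{j=1}^h\bigl(z^{p_j}+\cdots+z^{p_{j+1}-1}\bigr)
=\bigwedge_{j=1}^h\frac{z^{p_j}+z^{p_{j+1}}}{1+z}
=(1+\tau)\bigwedge_{j=1}^h\frac{z^{p_j}}{1+z}.\]
Here we compute over the fraction field of $\cO$, and the last step uses $z^{p_{h+1}}=\tau z^{p_1}$. Thus $I_h=\pi(\hat K\hat R)$, where $\hat K$ is the $\cO$-linear endomorphism of $\hat R$ determined by
\[\hat K\circ\Lambda^h(1+z)=(1+\tau)I.\]

The module $V$ has the $\cO$-basis $s,z,\ldots,z^{N-1}$. Since $V=(1+z)V+\gf$ and $(1+z)s=1+\tau$, the module $(1+z)^{-1}V$ has the basis $s/(1+\tau),z,\ldots,z^{N-1}$. Therefore
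\[\hat K\hat R=s\wedge\Lambda^{h-1}_\cO V+(1+\tau)\hat R.\]
In other words, every invariant factor of $\hat K$ is $1$ or $1+\tau$, and its cokernel is $\Lambda^h\oV_N$. On this cokernel $\tau$ acts as the identity and $\Theta$ acts as the generator of $C_N$. By (\ref{eqn:descend}),
\[R_h/I_h\cong\bigl(\Lambda^h\oV_N\bigr)_{C_N},\]
and $\Theta$ acts trivially on this quotient.
\end{proof}

\subsection{Necklaces}

In characteristic $2$, the module $\Lambda^hV_N$ is the permutation module on the $h$-subsets of $C_N$. Its coinvariants have dimension $B(N,h)$, the number of binary necklaces of length $N$ and weight $h$. By Burnside's lemma,
\[B_N(x):=\sum_hB(N,h)x^h=\frac1N\sum_{r\mid N}\varphi(r)(1+x^r)^{N/r}.\]
Define
\[e(N,h)=c(N,h)+c(N,h-1)-B(N,h).\]
Up to a shift in $h$, these are the Betti numbers of the mod $2$ necklace complex of Hersh, Shareshian and Stanton \cite{HSS}, who conjectured that its homology lies in even ranks. For exterior powers over cyclic $2$-groups, see also \cite{HS}. We give a direct proof of the formula that we need.

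\begin{lemma}
\label{lem:necklace}
If $N$ is even and $h$ is odd, then $e(N,h)=c(N/2,(h-1)/2)$. Otherwise $e(N,h)=0$.
\end{lemma}

\begin{proof}
Take coinvariants in the exact sequence
\begin{equation}
0\longrightarrow\Lambda^{h-1}\oV_N\xrightarrow{\ s\wedge\ }\Lambda^hV_N\longrightarrow\Lambda^h\oV_N\longrightarrow0.
\label{eqn:ses}
\end{equation}
We see that $e(N,h)$ is the dimension of the kernel of the first map on coinvariants. So $e(N,h)\ge0$, and $e(N,h)=0$ for odd $N$ by Maschke's theorem.

Let $N=2M$, and assume the lemma for $M$. Put $\sigma=z^M$, and for a finite-dimensional $C_N$-module $Y$ put $\hat H(Y)=\ker(1+\sigma)/\im(1+\sigma)$. We claim that
\begin{equation}
\dim H_1(C_N,Y)=\dim\hat H(Y)_{C_N}.
\label{eqn:tate}
\end{equation}
Both sides depend only on the summand of $Y$ on which the odd part of $C_N$ acts trivially. To prove the claim we may thus assume that $N$ is a power of $2$ and that $Y=\gf[\eta]/(\eta^j)$, with $\eta=1+z$ and $1\le j\le N$. Here $1+\sigma=\eta^M$ and $H_1(C_N,Y)=\ker\eta/\im\eta^{N-1}$. If $j=N$, both sides vanish. If $j<N$, the left side is $1$. So is the right side, because $\hat H(Y)$ is then a nonzero subquotient of a uniserial module.

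Now let $h=2j+1$. The stabilizer of an $h$-subset has odd order, so $\Lambda^hV_N$ is projective. Then (\ref{eqn:ses}) gives $e(N,h)=\dim H_1(C_N,\Lambda^h\oV_N)$. It also gives an isomorphism of $C_N$-modules $\hat H(\Lambda^h\oV_N)\cong\hat H(\Lambda^{2j}\oV_N)$. By (\ref{eqn:tate}), it suffices to show that
\begin{equation}
\hat H(\Lambda^{2j}\oV_N)\cong\Lambda^j\oV_M.
\label{eqn:half}
\end{equation}

If $\sigma$ permutes a basis of $Y$, then the fixed basis vectors give a basis of $\hat H(Y)$. Hence the algebra $\hat H(\Lambda V_N)$ is $\Lambda V_M$, with generators $w_i=z^i\wedge z^{i+M}$ for $0\le i<M$. The module $\oV_N$ has a basis permuted by $\sigma$, consisting of the fixed vector $\xi=1+z+\cdots+z^{M-1}$ and the pairs $z^i,z^{i+M}$ for $1\le i<M$. So the products of $j$ distinct elements among $w_1,\ldots,w_{M-1}$ form a basis of $\hat H(\Lambda^{2j}\oV_N)$.

The algebra map $\hat H(\Lambda V_N)\to\hat H(\Lambda\oV_N)$ is therefore onto in degree $2j$. It kills $w_0+\cdots+w_{M-1}$, which is the class of $\xi\wedge\sigma\xi=\xi\wedge s$. We obtain an equivariant surjection from $\Lambda^j\oV_M$ to $\hat H(\Lambda^{2j}\oV_N)$. Both spaces have dimension $\binom{M-1}{j}$, which proves (\ref{eqn:half}).

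It remains to treat even $h$. The definition of $e$ gives $\sum_h(-1)^he(N,h)=-B_N(-1)$, so
\[\sum_{h\text{ even}}e(N,h)=\sum_jc(M,j)-B_N(-1).\]
By induction, $c(M,h)+c(M,h-1)=B(M,h)$ for even $h$. Hence
\[\sum_jc(M,j)=\frac{B_M(1)+B_M(-1)}2=\frac1{2M}\sum_{r\mid M}\varphi(2r)2^{M/r}=B_N(-1).\]
The numbers $e(N,h)$ with $h$ even are nonnegative and have sum zero, so they vanish.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:central}]
By Lemma~\ref{lem:tilings}, the column $\alpha=0$ is either zero or the sum of a vector and its rotation. By Lemma~\ref{lem:lift}, it lies in $\bigoplus_hI_h$. The same two lemmas now show that the corank of $Z_\ones$ is $\mu_n$, where
\[\mu_r=\sum_{N\ge1}c(N,r-N).\]
We have $\mu_0=0$. Summing Lemma~\ref{lem:necklace} over $N+h=r$ gives
\[\mu_r+\mu_{r-1}=\sum_{N\ge1}B(N,r-N)+\begin{cases}\mu_{(r-1)/2},&r\text{ odd},\\0,&r\text{ even}.\end{cases}\]
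The sum on the right counts the tilings of $\zz/r$ by tiles of lengths $1$ and $2$, up to rotation. By Burnside's lemma it equals $\frac1r\sum_{j\mid r}\varphi(r/j)L_j$. Thus $\mu_r$ satisfies (\ref{eqn:nu}), and $\mu_n=\nu_n$.
\end{proof}

\begin{example}
For $n=10$, the quotients $R_h/I_h$ with $0\le h\le5$ have dimensions $1,0,3,2,1,0$. Their sum is $\nu_{10}=7$.
\end{example}

\section{Proof of the Main Theorem}
\label{sec:proof}

One step remains, which is to remove the extra monomial in Proposition~\ref{prop:normal}.

\begin{lemma}
\label{lem:pi}
We have $\rk(Z+\Pi)\le\rk Z$.
\end{lemma}

\begin{proof}
For $v\in\cA$, let $\kappa(v)$ be the coefficient of $\prod_jX_j$ in $v$. Suppose that $Zv=0$. By Proposition~\ref{prop:cut}, $v$ has no component of degree $d\in\{0,1\}^n$ with $d\ne\ones$. So the only monomial in the $X_j$ alone that can occur in $v$ is $\prod_jX_j$. It follows that
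\[\Pi v=\kappa(v)\prod_jX_jU_j=\kappa(v)Z\Pi.\]
Since $\Pi^2=0$, we get $(Z+\Pi)(v+\kappa(v)\Pi)=0$. The linear map $v\mapsto v+\kappa(v)\Pi$ is an involution of $\cA$, so it embeds the annihilator of $Z$ in that of $Z+\Pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:cut} and~\ref{prop:central} give
\[\rk Z=\bigl(2^nL_n-2^n-2(-1)^n\bigr)+(L_n-\nu_n)=\Gamma_n.\]
By Proposition~\ref{prop:lower}, $\Gamma(f_k)\ge\Gamma_n$, and the inequality is strict unless $m\equiv\pm1$ or $m\equiv\pm2\pmod n$. These conditions say that $k\equiv\pm1$ or $2k\equiv\pm1\pmod n$. If one of them holds, then by Example~\ref{ex:negk} we may assume that $m=1$ or $m=2$. Proposition~\ref{prop:normal} and Lemma~\ref{lem:pi} then give $\Gamma(f_k)\le\Gamma_n$.
\end{proof}

\section{Open Questions}

For the Gold functions outside the equality case, we have proved only a strict inequality. The terms $W_j$ of Proposition~\ref{prop:lower} join vertices at distance $m$ on the cycle, and the decomposition into segments no longer applies.

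\begin{question}
For fixed $k\ge2$, what is the exponential growth rate of $\Gamma(f_k)$?
\end{question}

Hamada's conjecture \cite{Hamada} concerns the minimality of the $p$-ranks of geometric designs. Theorem~\ref{thm:main} answers the following analogue within the class of Gold functions.

\begin{question}
Does every APN function on $\gf_{2^n}$ have $\Gamma$-rank at least $\Gamma_n$?
\end{question}

Finally, we have counted the even invariant factors of the critical group of the BCH coset graph, but we have not found their orders. The change of coordinates in Lemma~\ref{lem:iso} depends on characteristic $2$, so the Smith normal form over $\zz$ will need a further idea.

\end{document}
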